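\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Nm}{\mathrm{N}}

\title{Dihedral long root A-packets of $p$-adic $G_2$ via toric periods}
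\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alonso, He, Ray and Roset on the exceptional theta lift of a Howe--Piatetski-Shapiro packet from $p$-adic $\PU_3$ to $G_2$. Vanishing and non-vanishing both follow from one criterion in terms of toric periods, which we check without root numbers and without the local Langlands correspondence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Arthur's conjectures \cite{Art} organize the discrete automorphic spectrum of a reductive group by A-parameters. At each place, an A-parameter should determine a finite set of unitary representations, its \emph{local A-packet}, labelled by the irreducible representations of a finite component group. When the parameter factors through the L-group of a smaller group, one hopes to obtain the packet by lifting from that group.

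For the split group of type $G_2$, the nontempered parameters form four families, one for each nontrivial unipotent class of $G_2(\CC)$. The regular class gives the trivial representation. Theta correspondences were applied to the subregular class in \cite{GGJ} and to the short root class in \cite{GG}. For the \emph{dihedral} members of the long root family, the $p$-adic packets were constructed by Alonso, He, Ray and Roset \cite{AHRR}, and they enter the global work of Baki\'c, Horawa, Li-Huerta and Sweeting \cite{BHLS}. Takanashi \cite{Tak} has since treated all nontempered $p$-adic parameters by endoscopic methods. Our purpose is to give a simpler proof of the main theorem of \cite{AHRR}, which we now recall.

Let $F$ be a nonarchimedean local field of characteristic zero and any residue characteristic, and let $G=G_2(F)$. Let $K/F$ be a quadratic field extension with quadratic character $\omega_{K/F}$, and let $\chi$ be a character of $K^\times$ with $\chi|_{F^\times}=\omega_{K/F}$. Its automorphic induction $\tau$ is the tempered representation of $\GL_2(F)$ with parameter $\Ind_{W_K}^{W_F}\chi$. Mapping $W_F$ by this parameter into a short root $\SL_2$ of $G_2(\CC)$, and Arthur's $\SL_2$ onto the commuting long root $\SL_2$, gives a dihedral long root A-parameter. Its component group has order two if $\chi^2\neq1$ and is trivial if $\chi^2=1$.

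This A-parameter factors through the L-group of $\PU_3$. The packet of $\PU_3$ always has two members: a nontempered representation $\sigma^+$ and a supercuspidal representation $\sigma^-$. The minimal representation of the quasi-split group of type $E_6$ defines a big theta lift $\Theta_{\PU_3}$ from $\PU_3$ to $G$, with maximal semisimple quotient $\theta_{\PU_3}$. Write $Q_1$ for the non-Heisenberg maximal parabolic subgroup of $G$ and $i_{Q_1}^G$ for normalized induction.

\begin{theorem}[{\cite[Theorem 1.1]{AHRR}}]\label{thm:main}
Put $\pi^\pm=\theta_{\PU_3}(\sigma^\pm)$.
\begin{enumerate}
\item $\pi^+$ is the unique irreducible quotient of $i_{Q_1}^G(\lvert\det\rvert_F^{1/2}\tau)$. In particular it is nonzero.
\item For $\chi^2\neq1$, the lift $\pi^-$ is nonzero, irreducible and tempered.
\item For $\chi^2=1$, we have $\pi^-=0$.
\end{enumerate}
\end{theorem}

In \cite{AHRR} the data $(F,K,\chi)$ come from global data at a nonsplit place, but this plays no role in the statement.

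Like \cite{AHRR}, we rely on the general theory of this dual pair due to Baki\'c and Savin \cite{BS}, recalled in Theorem~\ref{thm:BS}. It yields (1) directly. It does not decide whether a supercuspidal representation has a nonzero lift, and this is the substance of (2) and (3). We first show that such a lift is nonzero exactly when the representation has a nonzero linear form invariant under some maximal torus. It is then enough to study the Weil representation of $\UU_3$.
\begin{itemize}
\item If $\chi^2\neq1$, we find a suitable torus inside a subgroup $\UU_1\times\UU_2$. We also show that $\sigma^-$ is not Galois invariant by listing the characters of one subgroup $\UU_1$ that occur in it. Howe duality then gives irreducibility.
\item If $\chi^2=1$, an integral over isotropic lines gives a nonzero equivariant map $\sigma^-\otimes\sigma^-\to\sigma^+$. A vector of $\sigma^-$ fixed by a subgroup would therefore intertwine $\sigma^-$ with $\sigma^+$ on that subgroup. But because $3$ is odd, every maximal torus has a compact subgroup on which $\sigma^-$ and $\sigma^+$ are disjoint.
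\end{itemize}

The map $\sigma^-\otimes\sigma^-\to\sigma^+$ is the main new ingredient. In \cite{AHRR}, part (3) is proved by identifying $\pi^+$ with a degenerate principal series, bounding its Fourier coefficients, parametrizing embeddings of tori, applying the multiplicity formula of \cite{BFGYYZ}, and treating Whittaker models separately. Part (2) is proved there using a Fourier--Jacobi module of the minimal representation, the correspondence for $\mathrm{SO}_3\times\mathrm{Mp}_2$, and the Langlands parameters of theta lifts to $\UU_3$. None of these steps is needed here.

Several of our ideas do come from earlier work. The link between toric periods and the minimal representation is taken from \cite{GrS} and \cite[Section 6]{AHRR}. Criteria analogous to ours appear in \cite{GS23} for division algebras and in \cite{BHLS} globally. The decomposition of the Hermitian space in Proposition~\ref{prop:nonvanishing} is that of the see-saw in \cite[Section 5.4]{AHRR}. The study of Weil representations on tori by restriction of scalars follows \cite{BFGYYZ}. No result proved in \cite{AHRR}, \cite{BFGYYZ} or \cite{BHLS} is assumed.

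Section~\ref{sec:unitary} collects facts on Weil representations. Section~\ref{sec:exceptional} recalls the exceptional correspondence and proves the criterion. Section~\ref{sec:packets} describes $\sigma^\pm$ and reduces Theorem~\ref{thm:main} to three statements about $\sigma^-$. These are proved in Section~\ref{sec:nonvanishing} for $\chi^2\neq1$ and in Section~\ref{sec:vanishing} for $\chi^2=1$.

\section{Theta correspondence for unitary groups}\label{sec:unitary}

We fix conventions in Section~\ref{ss:def}, recall which characters of $\UU_1$ occur in small Weil representations in Section~\ref{ss:U1}, and discuss a change of base field in Section~\ref{ss:res}.

\subsection{Definitions}\label{ss:def}

All representations are smooth. Write $\Gal(K/F)=\langle c\rangle$, let $K^1$ be the group of elements of norm one, and fix a nontrivial additive character $\psi$ of $F$. The character $\chi$ is unitary and satisfies $\chi(a/a^c)=\chi(a)^2$. By Hilbert's Theorem 90,
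\begin{equation}\label{eq:chi}
\chi^2=1\iff\chi|_{K^1}=1.
\end{equation}

Up to isomorphism there are two Hermitian lines over $K$, exchanged by scaling the form by a non-norm. There are two Hermitian planes, the split plane $\HH$ and an anisotropic one. The same holds for skew-Hermitian spaces.

Let $V$ be Hermitian of dimension $n$ and $W$ skew-Hermitian of dimension $m$. Let $\Omega_{V,W}$ be the Weil representation of $\UU(V)\times\UU(W)$ attached to $\psi$ and to the splitting characters $\chi_V=\chi^n$, $\chi_W=\chi^m$. We use the following standard properties, which also hold with $V$ and $W$ exchanged; see \cite{Kud}, \cite{HKS} and \cite[Section 2]{Gan}.
\begin{enumerate}
\item[(W1)] $\Omega_{V,W}$ is unitary, and $K^1$ acts in the same way through the centers of $\UU(V)$ and $\UU(W)$.
\item[(W2)] For an orthogonal sum $V=V'\oplus V''$, the restriction of $\Omega_{V,W}$ to $\UU(V')\times\UU(V'')\times\UU(W)$ is $\Omega_{V',W}\otimes\Omega_{V'',W}$.
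\item[(W3)] Let $V=X\oplus Y$ with $X,Y$ totally isotropic. For $a\in\GL(X)$, let $a^*\in\GL(Y)$ be its adjoint, and put $t(a)=a\oplus(a^*)^{-1}\in\UU(V)$. Then $\Omega_{V,W}$ has a Schr\"odinger model on $C_c^\infty(Y\otimes W)$, with
\begin{align*}
(h\phi)(y)&=\chi(\det h)^{n/2}\phi(h^{-1}y),\qquad h\in\UU(W),\\
(t(a)\phi)(y)&=\chi(\det a)^m\lvert\det a\rvert_K^{m/2}\phi(a^*y).
\end{align*}
If $n=2$, identify $Y\otimes W$ with $W$. The unipotent radical of the stabilizer of $X$ then acts through multiplication by the functions $\psi(b\langle y,y\rangle)$, where $b$ runs over the scalars for which $b\langle y,y\rangle$ is $F$-valued.
\end{enumerate}

\subsection{Theta correspondence for $\UU_1$}\label{ss:U1}

Let $W$ be a line. As $K^1$ is compact, $\Omega_{V,W}$ is the direct sum of its $K^1$-eigenspaces. Let $S(V,W)$ be the set of characters of $K^1$ that occur. By (W2),
\begin{equation}\label{eq:product}
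S(V'\oplus V'',W)=S(V',W)\cdot S(V'',W).
\end{equation}
By (W3), $\Omega_{\HH,W}=C_c^\infty(K)$ with
\begin{equation}\label{eq:split}
(t(a)\phi)(y)=\chi(a)|a|_K^{1/2}\phi(a^cy),\qquad a\in K^\times.
\end{equation}
Since $K^1$ acts freely on $K^\times$, the set $S(\HH,W)$ contains every character.

The conservation relation \cite[Theorem 1.10]{SZ} says that the dimensions in which a character of $\UU_1$ first occurs in the two Witt towers of a given parity add up to $4$. With our splitting characters, the character that occurs in dimension zero in the tower of $\HH$ is $\chi|_{K^1}$. The relation thus takes the following form; see also \cite{HKS}.

\begin{theorem}\label{thm:U1}
Let $\nu$ be a character of $K^1$.
\begin{enumerate}
\item For a fixed skew-Hermitian line $W$, we have $\nu\in S(V_1,W)$ for exactly one of the two Hermitian lines $V_1$. For a fixed $V_1$, it holds for exactly one of the two lines $W$.
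\item If $V_2$ is the anisotropic plane, then $\nu\in S(V_2,W)$ if and only if $\nu\neq\chi|_{K^1}$.
\end{enumerate}
\end{theorem}

Together with \eqref{eq:chi} and the split case above, this gives:

\begin{corollary}\label{cor:plane}
If $\chi^2\neq1$, then $1\in S(V_2,W)$ for both Hermitian planes $V_2$.
\end{corollary}

\subsection{Restriction of scalars}\label{ss:res}

Let $E/F$ be a field extension of odd degree, so that $K_E=K\otimes_FE$ is a field. We form Weil representations over $E$ using $\psi\circ\Tr_{E/F}$ and $\chi\circ\Nm_{K_E/K}$.

\begin{lemma}\label{lem:res}
Let $V_E$ be a Hermitian line over $K_E$. Let $V'$ be the underlying $K$-space, with the form $\Tr_{K_E/K}\langle\ ,\ \rangle$. For any skew-Hermitian line $W$ over $K$, the characters of $\UU(V_E)=K_E^1$ occurring in $\Omega_{V',W}$ are the elements of $S(V_E,W\otimes_FE)$.
\end{lemma}

\begin{proof}
Let $\mathbb V_E$ be the sum of $V_E$ and its negative, a split plane, and let $\mathbb V'$ be the underlying $K$-space. The representations $\Omega_{\mathbb V',W}$ and $\Omega_{\mathbb V_E,W\otimes E}$ are built on the same irreducible Heisenberg representation. By Schur's lemma, the two actions of $\UU(\mathbb V_E)$ differ by a character.

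This character is trivial on the perfect group $\mathrm{SU}(\mathbb V_E)\simeq\SL_2(E)$. By (W3) it is also trivial on $t(a)$ for $a\in K_E^\times$, because the $K$-linear determinant of $a$ is $\Nm_{K_E/K}(a)$. These elements generate $\UU(\mathbb V_E)$ by Hilbert's Theorem 90, so the two actions agree. Now restrict to $\UU(V_E)\times1$ and apply (W2).
\end{proof}

\section{The exceptional theta correspondence}\label{sec:exceptional}

After introducing the groups in Section~\ref{ss:groups}, we state the results that we quote about the correspondence in Section~\ref{ss:BS}. The criterion for supercuspidal representations is proved in Section~\ref{ss:criterion}.

\subsection{The groups $G_2$ and $\PU_3\rtimes\Gal(K/F)$}\label{ss:groups}

Let $\alpha$ and $\beta$ be the short and long simple roots of $G$. Write $Q_1=L_1U_1$, where $L_1\simeq\GL_2(F)$ has roots $\pm\beta$, and let $Q_2=L_2U_2$ be the Heisenberg parabolic subgroup. In terms of root subgroups, put
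\[
Z=U_{3\alpha+2\beta}\ \subset\ A=U_{3\alpha+\beta}U_{3\alpha+2\beta}\ \subset\ U_2 .
\]
The subgroup $\SL_2(F)\subset L_1$ acts on $A\simeq F^2$ by the standard representation. It therefore permutes the nontrivial characters of $A$ transitively.

From now on $V=K^3$, with the antidiagonal Hermitian form whose nonzero entries are $-1$. Thus $V=\HH\oplus V_0$, with $V_0$ the middle coordinate line. Put $\UU_3=\UU(V)$, $\PU_3=\UU_3/K^1$ and $G'=\PU_3\rtimes\Gal(K/F)$, where $c$ acts on matrix entries. Let $B'\subset\UU_3$ be the upper triangular subgroup and $U'$ its unipotent radical. For a unitary character $\eta$ of $K^\times$ and real $s$, let $I(\eta,s)$ be the normalized induction from $B'$ of
\[
\diag(a,b,(a^c)^{-1})\longmapsto\eta(a/b)|a|_K^s.
\]
This is a representation of $\PU_3$. The modulus character of $B'$ is $|a|_K^2$.

Let $J$ be the space of self-adjoint endomorphisms of $V$. Call $x\in J$ \emph{regular} if its characteristic polynomial is separable. Then $F[x]$ is a cubic \'etale algebra, and $V$ is free of rank one over $K\otimes_FF[x]$. The centralizer of $x$ in $\UU_3$ is the maximal torus
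\[
T_x=\{t\in K\otimes_FF[x] : tt^c=1\}.
\]
Every maximal torus has this form: multiply a regular element of its Lie algebra by a nonzero element of $K$ of trace zero.

\subsection{The minimal representation and results of Baki\'c--Savin}\label{ss:BS}

The groups $G$ and $G'$ form a dual pair in the automorphism group $H$ of the quasi-split Lie algebra of type $E_6$ attached to $K$ \cite[Section 1]{BS}. Let $\Pi$ be the minimal representation of $H$ \cite{GS05}. On the identity component of $H$ it is irreducible, unitary and infinite-dimensional. For irreducible representations $\sigma$ of $\PU_3$ and $\tilde\sigma$ of $G'$, the big theta lifts are
\[
\Theta_{\PU_3}(\sigma)=(\Pi\otimes\sigma^\vee)_{\PU_3},\qquad
\Theta(\tilde\sigma)=(\Pi\otimes\tilde\sigma^\vee)_{G'}.
\]
By Frobenius reciprocity,
\begin{equation}\label{eq:ind}
\Theta_{\PU_3}(\sigma)=\bigoplus_{\tilde\sigma}\Theta(\tilde\sigma),
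\end{equation}
where $\tilde\sigma$ runs over the irreducible summands of $\Ind_{\PU_3}^{G'}\sigma$. There is one summand if $\sigma\not\simeq\sigma^c$, and there are two otherwise.

\begin{theorem}[Baki\'c--Savin]\label{thm:BS}
\leavevmode
\begin{enumerate}
\item For irreducible $\tilde\sigma$, the lift $\Theta(\tilde\sigma)$ has finite length. If it is nonzero, its maximal semisimple quotient is irreducible, and is tempered when $\tilde\sigma$ is tempered.
\item Let $\sigma$ be the Langlands quotient of $I(\eta,s)$, with $\eta$ unitary and $s>0$. Exactly one summand in \eqref{eq:ind} is nonzero. It is a quotient of $i_{Q_1}^G(\lvert\det\rvert_F^s\tau_\eta)$, where $\tau_\eta$ is the automorphic induction of $\eta$.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorem 4.1 and Remark 4.4]{BS}, and for (2) see \cite[Section 3.4 and Propositions 4.2, 4.3]{BS}.

Let $MN$ be the Heisenberg parabolic subgroup of the identity component of $H$ that meets $G$ in $Q_2$. Then $U_2\subset N$, the center of $N$ is $Z$, and $\PU_3\subset M$. The dual of $N/Z$ is $F\oplus J\oplus J\oplus F$, on which $\PU_3$ acts by conjugation on both copies of $J$. Let $\mathcal O$ be the set of $F$-points of the minimal nonzero $M$-orbit in this space. That orbit is a smooth irreducible variety. By \cite[Proposition 8.1]{GS22}, the points of $\mathcal O$ with nonzero first coordinate are
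\begin{equation}\label{eq:cell}
a\cdot(1,x,x^\#,\det x),\qquad a\in F^\times,\ x\in J,
\end{equation}
where $x^\#$ is the adjugate of $x$. The next result goes back to Magaard and Savin \cite{MS}; see \cite[Section 8]{GS22} for the quasi-split group.

\begin{theorem}\label{thm:MS}
The kernel of the natural map $\Pi_Z\to\Pi_N$ is isomorphic to $C_c^\infty(\mathcal O)$, with $\PU_3$ acting through its action on $\mathcal O$.
\end{theorem}

\subsection{A criterion for supercuspidal representations}\label{ss:criterion}

\begin{definition}
A representation $\rho$ of a unitary group \emph{has a toric period} if $\Hom_T(\rho,\CC)\neq0$ for some maximal torus $T$. We apply this to representations of $\PU_3$ by inflation to $\UU_3$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $\sigma$ be an irreducible supercuspidal representation of $\PU_3$. Then $\Theta_{\PU_3}(\sigma)\neq0$ if and only if $\sigma$ has a toric period.
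\end{proposition}

\begin{proof}
Since $\PU_3$ has trivial center, $\sigma$ is unitary. Moreover, every representation $X$ of $\PU_3$ is canonically the direct sum of a multiple $X[\sigma]$ of $\sigma$ and a representation with no subquotient isomorphic to $\sigma$. In particular $X\mapsto X[\sigma]$ is exact, and $\Pi[\sigma]=\Theta_{\PU_3}(\sigma)\boxtimes\sigma$.

Call a point \eqref{eq:cell} regular if $x$ is regular. Its stabilizer in $\UU_3$ is $T_x$, and its orbit is closed because $x$ is semisimple. The regular points form a nonempty Zariski open subset of a smooth irreducible variety, so they are dense in $\mathcal O$ for the $p$-adic topology.

Suppose that $\sigma$ has a nonzero $T_x$-invariant form. So does $\sigma^\vee\simeq\bar\sigma$, and hence
\[
\Hom_{\UU_3}(C_c^\infty(T_x\backslash\UU_3),\sigma)=\Hom_{T_x}(\sigma^\vee,\CC)\neq0.
\]
Restricting functions to a regular orbit, we see that $\sigma$ is a quotient of $C_c^\infty(\mathcal O)$. By Theorem~\ref{thm:MS} it is a subquotient of $\Pi$, so $\Pi[\sigma]\neq0$.

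Suppose instead that $\sigma$ has no toric period. Evaluation at a regular point is invariant under a maximal torus, so it vanishes on $C_c^\infty(\mathcal O)[\sigma]$. By density, $C_c^\infty(\mathcal O)[\sigma]=0$. Theorem~\ref{thm:MS} then shows that $\Pi[\sigma]_Z=\Pi_Z[\sigma]$ injects into $\Pi_N$. Thus $A$ acts trivially on $\Pi[\sigma]_Z$.

We finish with a familiar argument on $G_2$ (compare \cite{GGS}). The twisted coinvariants $\Pi[\sigma]_{A,\xi}$ vanish for every nontrivial character $\xi$ of $A/Z$. Conjugating by $L_1$, they vanish for every nontrivial character $\xi$ of $A$. Hence $A$ acts trivially on $\Pi[\sigma]$. But $A$ is closed and noncompact, and the matrix coefficients of $\Pi$ vanish at infinity by the Howe--Moore theorem \cite{HM}. Therefore $\Pi[\sigma]=0$.
\end{proof}

\section{Local dihedral long root A-packets}\label{sec:packets}

Section~\ref{ss:HPS} recalls the packet of $\PU_3$. Section~\ref{ss:proof} proves the main theorem, granting the results of the last two sections.

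\subsection{Howe--PS packets for $\PU_3$}\label{ss:HPS}

For a skew-Hermitian line $W$, let
\[
\sigma_W=(\Omega_{V,W})^{K^1}
\]
be the theta lift of the trivial character of $\UU(W)$. By (W1) it is a unitary representation of $\PU_3$. The packet $\{\sigma^+,\sigma^-\}$ consists of the representations $\sigma_W$ for the two lines $W$. This description is due to Gelbart and Rogawski \cite{GR} and is the definition adopted in \cite{AHRR}. The following is well known.

\begin{proposition}\label{prop:HPS}
Both representations $\sigma_W$ are irreducible. The two lines can be labelled $W^\pm$ so that $\sigma^+=\sigma_{W^+}$ is the Langlands quotient of $I(\chi,1/2)$ and $\sigma^-=\sigma_{W^-}$ is supercuspidal.
\end{proposition}

\begin{proof}
We have $\sigma_W\neq0$ by \eqref{eq:product}, since $S(\HH,W)$ contains every character. A nonzero big theta lift of a supercuspidal representation is irreducible \cite[Chapitre 3, Th\'eor\`eme principal]{MVW}, so $\sigma_W$ is irreducible.

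Write $\Omega_{V,W}=C_c^\infty(K)\otimes\Omega_{V_0,W}$. By (W3), evaluation at $0$ identifies the coinvariants under the center of $U'$ with $\Omega_{V_0,W}$. On this space $\diag(a,b,(a^c)^{-1})$ acts by $\chi(a)|a|_K^{1/2}\Omega_{V_0,W}(b)$. Elements with $b=1$ and $|a|_K<1$ act by scalars and contract $U'$, so all of $U'$ acts trivially.

Taking $K^1$-invariants, we find that $(\sigma_W)_{U'}\neq0$ if and only if $\chi^{-1}|_{K^1}\in S(V_0,W)$. By Theorem~\ref{thm:U1}(1) this holds for exactly one line $W^+$, and the other line gives a supercuspidal representation. The torus acts on $(\sigma^+)_{U'}$ by $\chi(a/b)|a|_K^{1/2}$, so $\sigma^+$ embeds in $I(\chi,-1/2)$. Since $\sigma^+$ is unitary, taking conjugate duals makes it a quotient of $I(\chi,1/2)$.
\end{proof}

\subsection{The packets for $G_2$}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Proposition~\ref{prop:HPS} and Theorem~\ref{thm:BS}(2), $\Theta_{\PU_3}(\sigma^+)$ is a nonzero quotient of $i_{Q_1}^G(\lvert\det\rvert_F^{1/2}\tau)$. This is a standard module because $\tau$ is tempered. Hence $\pi^+$ is its unique irreducible quotient.

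(2) Let $\chi^2\neq1$. By Proposition~\ref{prop:nonvanishing} below, $\sigma^-$ has a toric period, so $\Theta_{\PU_3}(\sigma^-)\neq0$ by Proposition~\ref{prop:criterion}. By Proposition~\ref{prop:galois} below, the tempered representation $\tilde\sigma=\Ind_{\PU_3}^{G'}\sigma^-$ is irreducible. Thus $\Theta_{\PU_3}(\sigma^-)=\Theta(\tilde\sigma)$, and $\pi^-$ is irreducible and tempered by Theorem~\ref{thm:BS}(1).

(3) Let $\chi^2=1$. By Proposition~\ref{prop:vanishing} below, $\sigma^-$ has no toric period. Proposition~\ref{prop:criterion} gives $\Theta_{\PU_3}(\sigma^-)=0$.
\end{proof}

\section{Non-vanishing of toric periods}\label{sec:nonvanishing}

Here we prove the two statements used when $\chi^2\neq1$. Section~\ref{ss:quat} contains a lemma on compact groups, which we apply to $\sigma^-$ in Section~\ref{ss:period}. Section~\ref{ss:galois} deals with Galois conjugation.

\subsection{The anisotropic group $\UU(V_2)$}\label{ss:quat}

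The next lemma is known from Waldspurger's work on the Shimura correspondence \cite{Wal}. We give a direct proof.

\begin{lemma}\label{lem:quat}
Let $V_2$ be the anisotropic plane. Every nonzero representation $\rho$ of $\UU(V_2)$ on which the center acts trivially has a toric period.
\end{lemma}

\begin{proof}
The group $\UU(V_2)/K^1$ is an open subgroup of the compact adjoint group $D^\times/F^\times$, where $D$ is the quaternion division algebra over $F$. For each quadratic subfield $L\subset D$, the preimage of $L^\times/F^\times$ is a maximal torus of $\UU(V_2)$. We may assume that $\rho$ is finite-dimensional. If a function $f$ in the representation induced from $\rho$ to $D^\times/F^\times$ is fixed by $L^\times$, then $f(g)$ is fixed by the torus attached to $gLg^{-1}$. So it suffices to show that a nonzero finite-dimensional representation $\rho$ of $D^\times/F^\times$ has $\rho^{L^\times}\neq0$ for some $L$.

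Extend $|\ |_F$ to an absolute value $|\ |$ on $D$, and put $\|x\|=\min_{a\in F}|x-a|$. This is a norm on the three-dimensional space $D/F$, so $\|x\|^{-2}$ is locally integrable. Let $q$ be the order of the residue field of $F$, let $R=\{x\in D:1\le|x|<q\}$, and consider
\[
I=\int_R\Tr\rho(x)\,\frac{|x|^2}{\|x\|^2}\,\frac{dx}{|x|^4}.
\]
We compute $I$ in two ways.

The lines in $D/F$ are the quotients $L/F$. In polar coordinates on $D/F$, the Jacobian cancels the factor $\|x\|^{-2}$. Hence $I$ is an integral, over the set of fields $L$, of the quantities $\int_{R\cap L}\Tr\rho(x)|x|^{-2}\,d_Lx$. As $|x|^{-2}d_Lx$ is a Haar measure on $L^\times$, each of these is a multiple of $\dim\rho^{L^\times}$. It is therefore enough to prove that $I>0$.

For $s>0$ let $\Gamma_s=\{x\in D^\times:|x|^2>s\|x\|^2\}$. If $s<1$, then $\Gamma_s=D^\times$. If $s\ge1$, the ultrametric inequality gives
\[
\Gamma_s=F^\times\cdot\{1+y:|y|<s^{-1/2}\}.
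\]
So every $\Gamma_s$ is an open subgroup. Now $|x|^{-4}dx$ is a Haar measure on $D^\times$, and $|x|^2/\|x\|^2=\int_0^\infty\mathbf 1_{\Gamma_s}(x)\,ds$. Therefore
\[
I=\int_0^\infty\vol(R\cap\Gamma_s)\,\dim\rho^{\Gamma_s}\,ds.
\]
This is positive, since $\Gamma_s$ acts trivially on $\rho$ for large $s$.
\end{proof}

\subsection{A toric period for $\sigma^-$}\label{ss:period}

\begin{proposition}\label{prop:nonvanishing}
If $\chi^2\neq1$, then $\sigma^-$ has a toric period.
\end{proposition}

\begin{proof}
Put $W=W^-$. Every maximal torus contains $K^1$, so it suffices to show that $\Omega_{V,W}$ has a toric period. By Theorem~\ref{thm:U1}(1), choose a line $V_1$ with $1\in S(V_1,W)$. Since $V$ is isotropic, it contains a copy of $V_1$; write $V=V_1\oplus V_2$. Then $\Omega_{V,W}=\Omega_{V_1,W}\otimes\Omega_{V_2,W}$, and the first factor has a nonzero $\UU(V_1)$-invariant form. It remains to find a toric period of $\Omega_{V_2,W}$ for the group $\UU(V_2)$.

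If $V_2$ is split, the convergent integral
\[
\phi\longmapsto\int_{K^\times}\phi(y^c)\chi(y)|y|_K^{1/2}\,d^\times y
\]
is a nonzero form on $C_c^\infty(K)$. It is invariant under the torus $t(K^\times)$ by \eqref{eq:split}. If $V_2$ is anisotropic, the direct summand $(\Omega_{V_2,W})^{K^1}$ is nonzero by Corollary~\ref{cor:plane}, and Lemma~\ref{lem:quat} applies to it.
\end{proof}

\subsection{Galois conjugation}\label{ss:galois}

\begin{proposition}\label{prop:galois}
If $\chi^2\neq1$, then $\sigma^-\not\simeq(\sigma^-)^c$.
\end{proposition}

\begin{proof}
Put $W=W^-$, so that $\sigma^-=(\Omega_{\HH,W}\otimes\Omega_{V_0,W})^{K^1}$. Since $S(\HH,W)$ contains every character, the characters of $\UU(V_0)=\{\diag(1,b,1)\}$ occurring in $\sigma^-$ form the set $S(V_0,W)$. As $c$ acts on $\UU(V_0)$ by inversion, it suffices to show that this set is not stable under inversion.

Let $V_0'$ be the other Hermitian line. By Corollary~\ref{cor:plane} for $V_0\oplus V_0'$ and \eqref{eq:product}, there is $\nu\in S(V_0,W)$ with $\nu^{-1}\in S(V_0',W)$. Then $\nu^{-1}\notin S(V_0,W)$ by Theorem~\ref{thm:U1}(1).
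\end{proof}

\section{Vanishing of toric periods}\label{sec:vanishing}

Section~\ref{ss:disjoint} separates $\sigma^+$ from $\sigma^-$ on each maximal torus, for any $\chi$. In Section~\ref{ss:product} we assume $\chi^2=1$, construct the map $\sigma^-\otimes\sigma^-\to\sigma^+$, and conclude.

\subsection{Restriction to tori}\label{ss:disjoint}

\begin{lemma}\label{lem:disjoint}
Every maximal torus $T$ of $\UU_3$ has a compact subgroup $T_1$ such that $\Hom_{T_1}(\sigma^-,\sigma^+)=0$.
\end{lemma}

\begin{proof}
Write $T=T_x$. The cubic algebra $F[x]$ has a factor $E$ that is a field of odd degree. Its idempotent is self-adjoint, and so gives an orthogonal decomposition $V=V'\oplus V''$ with $V'$ one-dimensional over $K_E$. The form on $V'$ is the trace of a unique Hermitian form over $K_E$; call the resulting line $V_E$. Take $T_1=\UU(V_E)\subset T$, acting trivially on $V''$.

By (W2) and Lemma~\ref{lem:res}, the characters of $T_1$ occurring in $\sigma^\pm$ lie in $S(V_E,W^\pm\otimes E)$. For $a\in F^\times$ we have $\omega_{K_E/E}(a)=\omega_{K/F}(a)^{[E:F]}=\omega_{K/F}(a)$. Hence the lines $W^+\otimes E$ and $W^-\otimes E$ are not isomorphic. By Theorem~\ref{thm:U1}(1) over $E$, the two sets of characters are disjoint.
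\end{proof}

\subsection{A bilinear map}\label{ss:product}

\begin{lemma}\label{lem:product}
If $\chi^2=1$, there is a nonzero $\UU_3$-equivariant map $p:\sigma^-\otimes\sigma^-\to\sigma^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:chi}, $\chi$ is trivial on $K^1$. In particular $\omega_{K/F}(-1)=\chi(-1)=1$, so the plane $\mathbb W=W^-\oplus W^-$ is split. Put $\Omega=\Omega_{V,\mathbb W}$. By (W2), the vectors of $\Omega$ fixed by the compact group $C=\UU(W^-)\times\UU(W^-)$ form the representation $\sigma^-\otimes\sigma^-$ of $\UU_3$.

By (W3), $\Omega$ is also the space $C_c^\infty(V)$ with the natural action of $\UU_3$. A Borel subgroup $B=\{t(a)u(b):a\in K^\times,\ b\in F\}$ of $\UU(\mathbb W)$ acts by
\begin{equation}\label{eq:borel}
(t(a)\phi)(v)=\chi(a)|a|_K^{3/2}\phi(a^cv),\qquad
(u(b)\phi)(v)=\psi(b\langle v,v\rangle)\phi(v).
\end{equation}

Let $\mathcal C$ be the cone of nonzero isotropic vectors in $V$. By Witt's theorem it is the $\UU_3$-orbit of the first basis vector $e_1$. Since $\chi|_{K^1}=1$, we may identify $I(\chi,1/2)$ with the space of locally constant functions $f$ on $\mathcal C$ satisfying
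\[
f(av)=\chi(a)^{-1}|a|_K^{-3/2}f(v),\qquad a\in K^\times,
\]
by sending $f$ to $g\mapsto f(g^{-1}e_1)$. The absolutely convergent integral
\[
(r\phi)(v)=\int_{K^\times}\phi(av)\chi(a)|a|_K^{3/2}\,d^\times a,\qquad v\in\mathcal C,
\]
thus defines a $\UU_3$-map $r:\Omega\to I(\chi,1/2)$. It is $B$-invariant by \eqref{eq:borel}, because $v$ is isotropic and $\chi(a^c)=\chi(a)$. It is also surjective. Indeed, let $\Lambda\subset V$ be a lattice over the integers of $K$ and $\varpi$ a uniformizer of $K$. Given $f$, choose $\phi$ supported in $\Lambda\smallsetminus\varpi\Lambda$ and equal to $f$ on the isotropic vectors of that set. Then $r\phi$ is a positive multiple of $f$.

Composing $r$ with the quotient map of Proposition~\ref{prop:HPS} gives a $B$-invariant surjection $p:\Omega\to\sigma^+$. We must show that $p$ is nonzero on $\Omega^C$. Choose a nonzero linear form $\lambda$ on $\sigma^+$. Then
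\[
\Phi:\Omega\longrightarrow C^\infty(B\backslash\UU(\mathbb W)),\qquad
\Phi(\phi)(h)=\lambda(p(h\phi)),
\]
is a nonzero $\UU(\mathbb W)$-map. Its target is $C^\infty(\mathbb P^1(F))$, the nonsplit extension of the Steinberg representation by the constants. Every nonzero subrepresentation therefore contains the constants, and so $\Phi(\phi)=1$ for some $\phi$. Averaging over $C$, we may take $\phi\in\Omega^C$. Then $\lambda(p(\phi))=1$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
If $\chi^2=1$, then $\sigma^-$ has no toric period.
\end{proposition}

\begin{proof}
Suppose that $\Hom_T(\sigma^-,\CC)\neq0$, and let $T_1\subset T$ be as in Lemma~\ref{lem:disjoint}. Since $T_1$ is compact, it fixes a nonzero vector $v\in\sigma^-$. Let $p$ be the map of Lemma~\ref{lem:product}. The vectors $v'$ with $p(v'\otimes\sigma^-)=0$ form a proper subrepresentation of $\sigma^-$, which is zero by irreducibility. Hence $w\mapsto p(v\otimes w)$ is a nonzero element of $\Hom_{T_1}(\sigma^-,\sigma^+)$. This contradicts Lemma~\ref{lem:disjoint}.
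\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
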